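\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A direct comparison of crystalline and rigid cohomology\\ for tame abelian coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newenvironment{pf}{\noindent{\sc Proof:}}{\hfill$\Box$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be smooth and proper over a perfect field of characteristic $p$, and let $X$ be an abelian covering, of degree prime to $p$, of the complement of a normal crossings divisor in $Y$. Grosse-Kl\"onne constructed an equivariant logarithmic $F$-crystal on $Y$ whose crystalline cohomology gives a lattice in the rigid cohomology of $X$. We give a short proof of his theorem. The crystal is defined by one formula, without gluing, and the comparison is reduced to a computation with Koszul complexes modulo powers of $p$. No comparison theorem between crystalline, convergent and rigid cohomology is assumed, not even for constant coefficients.
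\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Let $k$ be a perfect field of characteristic $p>0$, with Witt ring $W$, and put $K=W[1/p]$. The rigid cohomology of a $k$-variety $X$ is a $K$-vector space; before reducing it modulo $p$ one has to find a lattice in it. Grosse-Kl\"onne \cite{GK} found one when $X$ is an abelian covering, of degree prime to $p$, of the complement $Y^0$ of a normal crossings divisor in a smooth proper $k$-scheme $Y$. His main theorem \cite[Theorem 2.1]{GK} is a canonical isomorphism
$$H^*_{rig}(X)\cong H^*_{crys}(Y/W,E)\otimes_WK,$$
where $E$ is an explicit logarithmic $F$-crystal on $Y$, a sum of crystals of rank one indexed by the characters of the covering group. The isomorphism respects this decomposition, Frobenius, and the action of a finite group $G$ of symmetries. It leads to a formula for Deligne-Lusztig characters modulo $p$ in terms of coherent cohomology.

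The proof in \cite{GK} has three parts. First $E$ is glued from local formulae, on blow-ups of products of local liftings. Then the direct image of the constant overconvergent isocrystal on $X$ is computed, and is recognized as the isocrystal which Le Stum and Trihan \cite{LT} attach to $E$. Finally the cohomology groups are compared by theorems of Shiho \cite{Sh}. These pass through the logarithmic convergent site, and through a local analysis with conditions on the exponents in the line of Baldassarri and Chiarellotto \cite{BC}; see also \cite[Theorem 1.1.1]{CaT}. One could try instead to resolve the toric singularities of the normalization of $Y$ in $X$, but one would still need the comparison theorem for constant coefficients.

Our purpose is to prove the theorem from the basic formalism of the two cohomology theories alone. We define $E$ directly on the crystalline site, as an algebra of $t$-th roots of sections of the log structure, where $t$ is the degree of the covering. Frobenius and $G$ then act by pull back, and the values of $E$ on local liftings of $Y$ are local liftings of a compactification of $X$. So the rigid cohomology of $X$ can be computed with constant coefficients, and no isocrystal occurs. The crystalline and the rigid complex both map to a third one, obtained from the crystalline complex by allowing overconvergent poles. The only real point is that allowing these poles does not change the rational cohomology. Modulo $p^s$, the polar parts of order at most $r$ form a sum of Koszul complexes, each killed up to homotopy by a non-zero integer of size at most $tr$. The resulting loss of precision is logarithmic in $r$, and overconvergence absorbs it. For $t=1$ this also proves the comparison theorem for constant coefficients.

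Several ingredients have precedents. The logarithmic bound for constant coefficients is due to Abbott, Kedlaya and Roe \cite[Theorem 2.2.5]{AKR}, who credit de Jong with the algebraic approach. We obtain our version by the device used for the Cartier isomorphism in \cite[7.2]{Kz}. The map from a tube to a divided power envelope is Berthelot's \cite[1.9]{Be}. Poles of linearly growing order on divided power thickenings underlie D'Addezio's edged crystalline cohomology \cite{DA}. Our formula for $E$ makes explicit the unique lifting of a Kummer log \'etale covering to thickenings (cf.\ \cite[3.14]{Ka}, and \cite{BKK} for curves); its reduction modulo $p$ consists of the familiar eigensheaves of \cite[\S3]{EV}.

In section \ref{crystal} we define $E$ and check that it is the crystal of \cite{GK}. Section \ref{poles} contains the local computation. In section \ref{comparison} we prove the comparison theorem and deduce the formula for the reduction modulo $p$. Section \ref{dl} recalls how Deligne-Lusztig varieties fit in.

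\medskip
{\it Notations:} For a $W$-module $L$ we write $L_K=L\otimes_WK$, and $\widehat L$ or $L^\wedge$ for the $p$-adic completion. The Frobenius of $W$ is $\sigma$. Crystalline cohomology is logarithmic, in the sense of \cite[\S5]{Ka}, and $W$ has the trivial log structure. A \emph{thickening} is an object $U\subset T$ of the crystalline site of $Y$ over some $W/p^s$; crystals are evaluated on $p$-adic formal thickenings by passing to the limit. On log schemes $\Omega^\bullet$ denotes logarithmic forms, on rigid spaces ordinary forms. For tubes and the functor $j^\dagger$ see \cite{Be}, \cite{LS}.

\section{The equivariant $F$-crystal}\label{crystal}

Let $Y$ be a smooth proper $k$-scheme, $D$ a normal crossings divisor on it and $Y^0=Y-D$. Let $\Lambda$ be a finite abelian group of order $t$ prime to $p$, and $f:X\to Y^0$ a torsor under $H=\Spec k[\Lambda]$. Thus
$$f_*\cO_X=\bigoplus_{\chi\in\Lambda}\cL_\chi$$
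with line bundles $\cL_\chi$ such that $\cL_0=\cO_{Y^0}$ and multiplication identifies $\cL_\chi\otimes\cL_{\chi'}$ with $\cL_{\chi+\chi'}$. Let a finite group $G$ act compatibly on $X$, $Y^0$ and $Y$, commuting with $H$. The setting of \cite[Theorem 2.1]{GK} is the special case
\begin{equation}\label{cyclic}
\Lambda=\Z/t,\qquad f_*\cO_X=\cO_{Y^0}[\Xi]/(1-\Xi^t\Pi),\qquad \cL_j=\cO_{Y^0}\Xi^j,\qquad g^*\Xi=\gamma_g\Xi,
\end{equation}
where $\Pi$ and the $\gamma_g$, for $g\in G$, are units on $Y^0$.

For $U$ \'etale over $Y$ let $U^0$ be the preimage of $Y^0$. The log structure $\cM$ of $Y$ consists of the functions on $U$ which are invertible on $U^0$. Let $\cN_\chi(U)$ be the set of generators $\xi$ of $\cL_\chi|_{U^0}$ such that $\xi^t\in\cM(U)$.

\medskip
{\bf Definition:} A \emph{chart} is an affine \'etale $Y$-scheme $U$ with an \'etale map $(x_1,\dots,x_d):U\to\mathbb A^d_k$, such that $D|_U$ is the divisor of $h=x_1\cdots x_d$ and each $\cL_\chi|_{U^0}$ has a generator $\xi_\chi$ with
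\begin{equation}\label{basis}
\xi_\chi^t=u\,x^a=u\,x_1^{a_1}\cdots x_d^{a_d},\qquad u\in\cO(U)^\times,\quad 0\le a_l<t .
\end{equation}

Charts cover $Y$. Indeed, near a closed point take local parameters adapted to $D$, and add $1$ to those not needed to define $D$. As $Y$ is regular, $\cL_\chi$ extends to a line bundle on $Y$, so it has a generator on $U^0$ for small $U$. The $t$-th power of this generator is a unit times a Laurent monomial, and multiplying the generator by a monomial gives (\ref{basis}). If the components of $D$ are smooth, Zariski open charts suffice. Comparing orders along $D$ shows that on a chart $\cN_\chi$ is a free $\cM$-set with basis $\xi_\chi$.

Let $U\subset T$ be a thickening, with ideal $\cI$. The reduction map $\cM_T\to\cM_U$, $c\mapsto\bar c$, is a torsor under $1+\cI$. Since $\cI$ is a nil ideal and $t$ is invertible, every $v\in1+\cI$ has a unique root $v^{1/t}\in1+\cI$.

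\medskip
{\bf Definition:} $E(\chi)_T$ is the sheaf of $\cO_T$-modules generated by symbols $[\xi,m]$, where $\xi\in\cN_\chi$ and $m\in\cM_T$ lifts $\xi^t$, subject to
\begin{equation}\label{relation}
[\bar c\,\xi,\;c^tm]=c\,[\xi,m]\qquad(c\in\cM_T).
\end{equation}
We make $E=\bigoplus_\chi E(\chi)$ an algebra by $[\xi,m][\xi',m']=[\xi\xi',mm']$.

\begin{lem}\label{iscrystal}
Each $E(\chi)$ is a $G$-equivariant crystal, locally free of rank one. There is a $G$-equivariant morphism of algebras $F:F^*E\to E$ which lifts the $p$-th power map, sends $F^*E(\chi)$ to $E(p\chi)$ and is bijective over $Y^0$.
\end{lem}

\begin{pf}
Locally choose a lifting $m_\chi$ of $\xi_\chi^t$. Any pair $(\xi,m)$ is locally of the form $(\bar c\,\xi_\chi,c^tm_\chi)$ for exactly one $c$: the first entry determines $\bar c$, and the second then determines $c$ by the existence and uniqueness of roots in $1+\cI$. Hence $[\xi_\chi,m_\chi]$ is a basis of $E(\chi)_T$. Pull back along a morphism of thickenings sends such a basis to another, so $E(\chi)$ is a crystal.

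Let $g$ be an element of $G$ or the absolute Frobenius. For a morphism of thickenings $\phi:T\to T'$ over $g$, the rule $[\xi,m]\mapsto[g^*\xi,\phi^*m]$ respects (\ref{relation}), products and composition. These maps define $g^*E\to E$, with the required compatibilities. Over $Y^0$ every symbol is a basis, which gives the last assertion.
\end{pf}

For $v\in1+\cI$ the relation (\ref{relation}) gives $[\xi,vm]=v^{1/t}[\xi,m]$. Applied to the first infinitesimal neighbourhood of the diagonal of a log smooth lifting, this shows that the connection of $E$ is the derivation
\begin{equation}\label{connection}
\nabla[\xi,m]=t^{-1}[\xi,m]\dlog m .
\end{equation}
Let $E_Y$ be the value of $E$ on $Y$ itself, and $Z$ its relative spectrum. Then $Z$ is finite and flat over $Y$, and $[\xi,\xi^t]\mapsto\xi$ identifies $Z|_{Y^0}$ with $X$. So $Z$ is an equivariant compactification of $X$.

\medskip
{\it Remark:} In the case (\ref{cyclic}) we recover the crystal of \cite[\S1]{GK}. For $0\le j<t$ put $D(j)=\lfloor-jt^{-1}(\Pi)\rfloor$, where $(\Pi)$ is the divisor of zeros minus poles. On a local lifting $\mathfrak U$ with Frobenius $\Phi$, choose a lifting $\widetilde\Pi\in\cM^{gp}$ of $\Pi$. If $\lambda\in\cM^{gp}$ generates $\cO_{\mathfrak U}(D(j))$, then $\bar\lambda\,\Xi^j$ is a basis of $\cN_j$, and
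$$\cO_{\mathfrak U}(D(j))\longrightarrow E(j)_{\mathfrak U},\qquad\lambda\mapsto[\bar\lambda\,\Xi^j,\lambda^t\widetilde\Pi^{-j}]$$
is an isomorphism independent of $\lambda$. Write $pj=\nu+\mu t$ with $0\le\nu<t$. By (\ref{relation}) and (\ref{connection}),
$$\nabla\lambda=d\lambda-jt^{-1}\lambda\dlog\widetilde\Pi,\qquad F(\lambda)=\Phi^*(\lambda)\,\widetilde\Pi^{-\mu}\,(\widetilde\Pi^p/\Phi^*\widetilde\Pi)^{j/t}.$$
On a thickening which maps to $(\mathfrak U,\widetilde\Pi)$ over the identity and to a second lifting $(\mathfrak U',\widetilde\Pi')$ over $g\in G$, the transition map is multiplication by $\widetilde\gamma_g^{\,j}\,\bigl(\widetilde\Pi/(\widetilde\gamma_g^{\,t}\,\widetilde\Pi')\bigr)^{j/t}$, for any lifting $\widetilde\gamma_g\in\cM^{gp}$ of $\gamma_g$. These are the connection, the Frobenius and the gluing maps by which $E$ is defined in \cite{GK}.

\section{Overconvergent poles}\label{poles}

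Fix a chart $U$. Let $A$ be the $p$-adically complete lifting of $\cO(U)$ which is \'etale over $W[x_1,\dots,x_d]$ modulo every power of $p$, with the log structure generated by the $x_l$. The $\dlog x_l$ are a basis of $\Omega^1_A$, and $A$ has a $\sigma$-linear Frobenius lifting $\phi$ with $\phi(x_l)=x_l^p$. Let $B$ be the value of $E$ on $\Spf A$, and $C=B\otimes_A\Omega_A^\bullet$ its de Rham complex. Lift the unit $u$ in (\ref{basis}) to $A$. Then $B$ has the basis $e_\chi=[\xi_\chi,ux^a]$, where $u$ and $a$ depend on $\chi$, and
\begin{equation}\label{local}
e_\chi^t=ux^a,\qquad \nabla e_\chi=t^{-1}e_\chi\Bigl(\dlog u+\sum_la_l\dlog x_l\Bigr).
\end{equation}
The first equation shows that $B[1/h]$ is unramified, hence \'etale, over $A[1/h]$. Note that $h$ is not a zero divisor modulo $p$.

\medskip
{\bf Definition:} $C^\dagger$ is the subcomplex of $C[1/h]^\wedge$ of those $\omega$ for which there is an integer $c\ge1$ with
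$$\omega\in h^{-cs}C+p^s\,C[1/h]^\wedge\qquad\text{for all }s\ge1.$$
Its term of degree zero is a ring $B^\dagger$. We write $Q_r=h^{-r}C/C$ for the complex of polar parts of order at most $r$.

\begin{lem}\label{torsion}
If $p^n\ge tr$, then $p^n$ kills $H^*(Q_r/p^sQ_r)$ for every $s\ge1$.
\end{lem}

\begin{pf}
Put $q=p^s$, work modulo $q$, and consider the summand of one $\chi$. Choose $t'\in\Z$ with $tt'\equiv-1\pmod q$ and put $e=u^{t'}e_\chi$. By (\ref{local}),
$$\nabla e=e\sum_lt^{-1}a_l\dlog x_l.$$
Let $A'$ be the image of $\phi^s$ in $A/q$. It is killed by $d$, since $\phi$ is divisible by $p$ on $\Omega^1_A$. As $k$ is perfect and $A/q$ is \'etale over $(W/q)[x_1,\dots,x_d]$, the monomials $x^b$ with $0\le b_l<q$ are a basis of $A/q$ over $A'$. Therefore
$$h^{-r}(A/q)\,e=\bigoplus_{-r\le b_l<q-r}A'x^be .$$
This decomposes the de Rham complex. On the summand of $b$ the differential is exterior multiplication by $\sum_l(b_l+t^{-1}a_l)\dlog x_l$.

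The submodule $(A/q)e$ is the sum of the $A'x^{b'}e\subset A'x^be$, where $b'\equiv b\pmod q$ and $0\le b'_l<q$. So the quotient is again a sum of Koszul complexes indexed by $b$, and the summand of $b$ vanishes unless $b_l<0$ for some $l$. For such an $l$, contraction with the vector dual to $\dlog x_l$ is a homotopy from $t^{-1}(tb_l+a_l)$ to zero. Since $0\le a_l<t$, we have $-tr\le tb_l+a_l\le-1$. Hence $tb_l+a_l$ divides $p^n$ in $\Z_p$.
\end{pf}

\begin{lem}\label{key}
The inclusion $C_K\to C^\dagger_K$ is a quasi-isomorphism.
\end{lem}

\begin{pf}
Let $Q=\bigcup_rQ_r$. As $h$ is not a zero divisor modulo $p$, the complex $\widehat Q=C[1/h]^\wedge/C$ is torsion free and $Q_r\cap p^s\widehat Q=p^sQ_r$. Let $\omega\in C^\dagger/C$ be a cocycle, say $\omega\in Q_{cs}+p^s\widehat Q$ for all $s\ge1$. Choose $s_0\ge1$ such that $p^{\lfloor s/2\rfloor}\ge2cst$ for $s\ge s_0$. We construct $\eta_s\in p^{\lceil s/2\rceil}Q_{2cs}$, for $s\ge s_0$, so that
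$$\omega_s=p^{s_0}\omega-\nabla(\eta_{s_0}+\dots+\eta_{s-1})\in p^s\widehat Q .$$
This holds for $s=s_0$. Suppose it holds for $s$. Since $\omega_s\in Q_{2cs}+p^{2s}\widehat Q$, the class of $p^{-s}\omega_s$ modulo $p^s$ is a cocycle of $Q_{2cs}/p^sQ_{2cs}$. By Lemma \ref{torsion} there is an $\eta\in Q_{2cs}$ with
$$p^{\lfloor s/2\rfloor}p^{-s}\omega_s\equiv\nabla\eta\pmod{p^s}.$$
Put $\eta_s=p^{\lceil s/2\rceil}\eta$. Then $\omega_{s+1}$ is divisible by $p^{s+\lceil s/2\rceil}$, hence by $p^{s+1}$.

The series $\sum_s\eta_s$ converges in $\widehat Q$, and its differential is $p^{s_0}\omega$. Modulo $p^N$ only the terms with $s<2N$ contribute, so the sum lies in $Q_{4cN}+p^N\widehat Q$ for every $N$. Thus it belongs to $C^\dagger/C$, and $(C^\dagger/C)_K$ is acyclic.
\end{pf}

The next lemma is the usual description of overconvergent functions.

\begin{lem}\label{dagger}
Let $V_c\subset\Sp B_K$ be the affinoid $|h|^c\ge|p|$. Then $\varinjlim_c\Omega^\bullet(V_c)=C^\dagger_K$.
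\end{lem}

\begin{pf}
Since $B[1/h]$ is \'etale over $A[1/h]$, it suffices to treat degree zero. We have $\cO(V_c)=(R_c)_K$ with $R_c=B[y]^\wedge/(h^cy-p)$, and $y\mapsto ph^{-c}$ maps $R_c$ to $B^\dagger$. Any element of $B^\dagger$ is a series $\sum_{s\ge0}p^sh^{-c(s+1)}b_s$ with $b_s\in B$, and this series converges on $V_{2c}$. This proves surjectivity.

Let $\mathfrak a$ be the kernel of $R_c\to B^\dagger$. As $R_c/y=B/p$ injects into $B[1/h]/p$, we have $\mathfrak a\subset yR_c$. As the image of $y$ is not a zero divisor, $\mathfrak a=y\mathfrak a$. But $y^2$ becomes divisible by $p$ in $R_{2c}$, so $\mathfrak a$ maps to $\bigcap_np^nR_{2c}=0$.
\end{pf}

\section{Rigid cohomology of the covering}\label{comparison}

Choose a finite family of charts $U_i$ which covers $Y$. Adding translates, we may assume that $G$ permutes the charts together with their coordinates. Let $A_i$, $B_i$, $h_i$ be as in section \ref{poles}. For a tuple $I=(i_0,\dots,i_n)$ let $U_I=U_{i_0}\times_Y\dots\times_YU_{i_n}$, an affine scheme, and let $X_I\subset Z_I$ be the pull back of $X\subset Z$ to $U_I$. We attach three complexes to $I$. As $I$ varies, each forms a cosimplicial complex on which $G$ and Frobenius act, through their actions on the $A_i$ and on $E$.

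\medskip
{\bf (I)} Let $\cD_I$ be the $p$-adically completed logarithmic divided power envelope of $U_I$ in $\prod_\nu\Spf A_{i_\nu}$. Let $B_I$ be the value of $E$ on it and $C_I$ the de Rham complex of $B_I$. By the crystalline Poincar\'e lemma and descent (\cite[6.4]{Ka}, \cite[2.18--2.20]{HK}), the total complex of the $C_I$ computes $H^*_{crys}(Y/W,E)$.

We recall the structure of $C_I$ (cf.\ \cite[6.5]{Ka}). Replacing each $U_{i_\nu}$ by its pull back to $U_I$ is an \'etale change which does not affect $\cD_I$. Having done so, let $A$, $C$, $h$ belong to the first of these charts. Lift the coordinates $x_{\nu l}$ of the others to sections $y_{\nu l}$ of the log structure of $A$. A map from a thickening $T$ of $U_I$ to $\Spf A_{i_\nu}$ amounts to a lifting of the $x_{\nu l}$ to $\cM_T$. Once $T\to\Spf A$ is given, such liftings are uniquely of the form $y_{\nu l}(1+\tau_{\nu l})$ with $\tau_{\nu l}\in\cI$. So $\cD_I$ is the completed divided power polynomial ring $A\langle\tau\rangle^\wedge$, and
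\begin{equation}\label{product}
C_I=C\,\widehat\otimes_W\,\Omega^\bullet_{W\langle\tau\rangle},
\end{equation}
where the last factor is the divided power de Rham complex in the variables $\tau_{\nu l}$.

\medskip
{\bf (II)} Define $C_I^\dagger\subset C_I[1/h]^\wedge$ and $B_I^\dagger$ by the same condition as in section \ref{poles}, with $h=h_{i_0}$. The $h_{i_\nu}$ differ by units in $\cM(U_I)$, hence also in $\cD_I$, and $\phi(h)=h^p$. So $C_I^\dagger$ has the same functoriality as $C_I$. Let
$$\alpha_I:(C_I)_K\longrightarrow(C_I^\dagger)_K$$
be the inclusion.

\medskip
{\bf (III)} Put $P_I=B_{i_0}\widehat\otimes_W\cdots\widehat\otimes_WB_{i_n}$. Then $Z_I$ is closed in $\Spf P_I$, with ideal $J$ say. By (\ref{local}), $\Spf P_I$ is smooth around $X_I$. Let
$$R_I=R\Gamma(\,]Z_I[\,,j^\dagger\Omega^\bullet),$$
formed with functorial resolutions, where the tube is taken in $\Spf P_I$ and $j^\dagger$ refers to $X_I\subset Z_I$. We use three foundational facts about rigid cohomology.
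\begin{itemize}
\item[(a)] The total complex of the $R_I$ computes $H^*_{rig}(X)$, functorially \cite[\S\S9--10]{ChT}. For a Zariski covering this is the definition. \'Etale descent is needed only if $D$ has singular components.
\item[(b)] Given two embeddings of $X_I\subset Z_I$ into formal schemes smooth around $X_I$, a morphism between them which is smooth around $X_I$ induces a quasi-isomorphism on $R\Gamma(\,]Z_I[\,,j^\dagger\Omega^\bullet)$. This is independence of the embedding (\cite[\S1]{Be}, \cite[\S6.5]{LS}).
\item[(c)] For an affinoid $V\subset\,]Z_I[$, put $V_c=V\cap\{|h|^c\ge|p|\}$. Then $R\Gamma(V,j^\dagger\Omega^\bullet)=\varinjlim_c\Omega^\bullet(V_c)$, by the description of $j^\dagger$ on quasi-compact opens \cite[\S5.1]{LS} and Tate's acyclicity theorem.
\end{itemize}

The transition maps $B_{i_\nu}\to B_I$ of the crystal $E$ give a ring homomorphism $\rho:P_I\to B_I$ over $\cO(Z_I)$. Thus $\rho(J)\subset\cI B_I$, where $\cI$ is the divided power ideal of $\cD_I$. As $z^p\in p\cD_I$ for $z\in\cI$, we get $\rho(z)^p\in pB_I$ for all $z\in J$.

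Let $V\subset\,]Z_I[$ be the affinoid where $|z|^p\le|p|$ for all $z\in J$; it suffices to impose this on generators $z_1,\dots,z_N$ of $J$. Then
$$\cO(V_c)=\bigl(P_I[w_1,\dots,w_N,y]^\wedge/(pw_1-z_1^p,\dots,pw_N-z_N^p,\;h^cy-p)\bigr)_K .$$
Sending $w_l$ to $\rho(z_l)^p/p\in B_I$ and $y$ to $ph^{-c}$ extends $\rho$ to a continuous homomorphism $\cO(V_c)\to(B_I[1/h]^\wedge)_K$. Its image lies in $(B_I^\dagger)_K$, because a series $\sum_sb_sp^sh^{-cs}$ with $b_s\in B_I$ belongs to $B_I^\dagger$. Since $C_I$ is a differential graded algebra and $\Omega^1(V_c)$ is generated by differentials of elements of $P_I$, it extends to a map of complexes $\Omega^\bullet(V_c)\to(C_I^\dagger)_K$. By (c) we obtain
$$\beta_I:R_I\longrightarrow R\Gamma(V,j^\dagger\Omega^\bullet)\xleftarrow{\ \sim\ }\varinjlim_c\Omega^\bullet(V_c)\longrightarrow(C_I^\dagger)_K .$$
Each arrow commutes with the cosimplicial maps, with $G$ and with Frobenius. Indeed, these preserve $J$, hence $V$; they commute with $\rho$ by Lemma \ref{iscrystal}; and $P_I[1/ph]$ is dense in $\cO(V_c)$.

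\medskip
{\bf Definition:} Let $k'=k(\mu_t)$. For $\chi\in\Lambda$ let $H^*_{rig}(X)_\chi\subset H^*_{rig}(X)$ consist of the classes on which, after extension of scalars to $W(k')[1/p]$, the group $H(k')$ acts through the Teichm\"uller lifting of $\chi$. In the case (\ref{cyclic}) these are the summands $H^*_{rig}(X)_j$ of \cite{GK}.

\begin{thm}\label{main}
There is a canonical isomorphism
$$H^*_{rig}(X)\cong H^*_{crys}(Y/W,E)\otimes_WK$$
which commutes with $G$ and with Frobenius. For each $\chi\in\Lambda$ it identifies $H^*_{rig}(X)_\chi$ with $H^*_{crys}(Y/W,E(\chi))\otimes_WK$.
\end{thm}

\begin{pf}
We claim that $\alpha_I$ and $\beta_I$ are quasi-isomorphisms. As in (I) we may replace the charts by their pull backs to $U_I$; this \'etale change does not affect the tubes either. Projection to the first factor then gives a commutative diagram
$$\begin{array}{ccccc}
R\Gamma(\Sp B_K,j^\dagger\Omega^\bullet)&\longrightarrow&C^\dagger_K&\longleftarrow&C_K\\[2pt]
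\downarrow&&\downarrow&&\downarrow\\[2pt]
R_I&\stackrel{\beta_I}{\longrightarrow}&(C_I^\dagger)_K&\stackrel{\alpha_I}{\longleftarrow}&(C_I)_K
\end{array}$$
whose top row belongs to a single chart. For a single chart $J=(p)$ and $V=\Sp B_K$, so the top arrows are quasi-isomorphisms by Lemmas \ref{dagger} and \ref{key}. The left vertical arrow is a quasi-isomorphism by (b).

Integration of divided powers contracts $\Omega^\bullet_{W\langle\tau\rangle}$ onto $W$. By (\ref{product}) this gives a homotopy contracting $C_I$ onto $C$. The homotopy is $A$-linear, so it extends to $C_I[1/h]^\wedge$, preserves pole orders modulo every $p^s$, and contracts $C_I^\dagger$ onto $C^\dagger$. Thus the other two vertical arrows are quasi-isomorphisms, and the claim follows.

Now pass to total complexes. Each degree involves only finitely many $I$, so this commutes with $\otimes_WK$. By (I) and (a), $\alpha^{-1}\beta$ is an isomorphism as stated, and it commutes with $G$ and Frobenius. It does not depend on the family of charts, because two families are contained in their disjoint union and $\alpha$, $\beta$ commute with restriction to a subfamily.

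The construction commutes with the extension $k\subset k'$. Over $k'$ we may replace $G$ by $G\times H(k')$. An element $\zeta\in H(k')$ sends $[\xi,m]\in E(\chi)$ to $[\chi(\zeta)\xi,m]$. By (\ref{relation}) this is $[\xi,m]$ times the Teichm\"uller lifting of $\chi(\zeta)$. Equivariance therefore gives the last assertion.
\end{pf}

The formula for the reduction modulo $p$, \cite[Theorem 2.2]{GK}, follows by the usual universal coefficient argument. In the case (\ref{cyclic}) the line bundle $E(j)_Y$ is $\cO_Y(D(j))$.

\begin{thm}\label{modp}
The image of $H^s_{crys}(Y/W,E)$ in $H^s_{rig}(X)$ is a lattice stable under $G$ and Frobenius. In the Grothendieck group of finite dimensional right $k[G]$-modules, the reduction modulo $p$ of $\sum_s(-1)^s[H^s_{rig}(X)_\chi]$ equals
$$\sum_s(-1)^s[H^s(Y,E(\chi)_Y\otimes\Omega^\bullet_Y)]=\sum_{s,m}(-1)^{s+m}[H^s(Y,E(\chi)_Y\otimes\Omega^m_Y)].$$
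\end{thm}

\begin{pf}
The $\chi$-part of the total complex of the $C_I$ consists of complete torsion free $W$-modules. Modulo $p$ it computes $H^*_{dR}=H^*(Y,E(\chi)_Y\otimes\Omega_Y^\bullet)$, which has finite dimension as $Y$ is proper. Hence its cohomology groups $L^s$ are finitely generated and almost all zero, and there are equivariant exact sequences
$$0\longrightarrow L^s/p\longrightarrow H^s_{dR}\longrightarrow L^{s+1}[p]\longrightarrow0 .$$
So $\sum_s(-1)^s[H^s_{dR}]=\sum_s(-1)^s([L^s/p]-[L^s[p]])$. The difference $[L/p]-[L[p]]$ is additive in $L$ and vanishes for $L$ of finite length, so it is the reduction modulo $p$ of $L_K$. Now apply Theorem \ref{main}. The displayed equality in the statement comes from the Hodge spectral sequence.
\end{pf}

{\it Remark:} Every abelian Galois covering of $Y^0$ of degree $t$ prime to $p$ becomes a torsor of the above kind over $k'=k(\mu_t)$. The group ${\rm Gal}(k'/k)$ acts semilinearly and permutes the $\cL_\chi$. It acts on symbols by pull back, as in Lemma \ref{iscrystal}, and $\alpha$, $\beta$ commute with it if the charts are defined over $k$ and trivialize the $\cL_\chi$ over $k'$ as in (\ref{basis}), or more generally are permuted by it. Hence $E$ and the first isomorphism of Theorem \ref{main} descend to $k$.

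\section{Deligne-Lusztig varieties}\label{dl}

Let $k=\overline{\mathbb F}_q$, let $\mathbb G$ be a connected reductive group over $\mathbb F_q$ and $G=\mathbb G(\mathbb F_q)$. To an element $w$ of the Weyl group, Deligne and Lusztig \cite[\S1]{DL} attach a $G$-equivariant Galois covering $X=\widetilde X(\dot w)\to Y^0=X(w)$. Its group $T$ is the group of rational points of a torus, so it is abelian of order prime to $p$. A reduced expression for $w$ gives a smooth $G$-equivariant compactification $Y$ of $Y^0$ with normal crossings boundary \cite[9.10, 9.11]{DL}. Thus we are in the situation of section \ref{crystal}, with $\Lambda={\rm Hom}(T,k^\times)$. Theorems \ref{main} and \ref{modp} provide a $G$-stable lattice in each $H^s_{rig}(X)_\chi$, and express the reduction modulo $p$ of their alternating sum through the coherent cohomology of $E(\chi)_Y\otimes\Omega_Y^m$. This is the application made in \cite{GK}.

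\begin{thebibliography}{99}

\bibitem{AKR} T. G. Abbott, K. S. Kedlaya, D. Roe, Bounding Picard numbers of surfaces using $p$-adic cohomology, arXiv:math/0601508.

\bibitem{BC} F. Baldassarri, B. Chiarellotto, Algebraic versus rigid cohomology with logarithmic coefficients, in: Barsotti Symposium in Algebraic Geometry, Academic Press (1994), 11--50.

\bibitem{Be} P. Berthelot, Finitude et puret\'e cohomologique en cohomologie rigide, Invent. Math. {\bf 128} (1997), 329--377.

\bibitem{BKK} D. Burns, M. Kakde, W. Kim, On a refinement of the Birch and Swinnerton-Dyer Conjecture in positive characteristic, arXiv:1805.03611.

\bibitem{CaT} D. Caro, N. Tsuzuki, Overholonomicity of overconvergent $F$-isocrystals over smooth varieties, Ann. of Math. {\bf 176} (2012), 747--813.

\bibitem{ChT} B. Chiarellotto, N. Tsuzuki, Cohomological descent of rigid cohomology for \'etale coverings, Rend. Sem. Mat. Univ. Padova {\bf 109} (2003), 63--215.

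\bibitem{DA} M. D'Addezio, Edged crystalline cohomology, preprint.

\bibitem{DL} P. Deligne, G. Lusztig, Representations of reductive groups over finite fields, Ann. of Math. {\bf 103} (1976), 103--161.

\bibitem{EV} H. Esnault, E. Viehweg, Lectures on vanishing theorems, DMV Seminar {\bf 20}, Birkh\"auser (1992).

\bibitem{GK} E. Grosse-Kl\"onne, On the crystalline cohomology of Deligne-Lusztig varieties, arXiv:1408.3360.

\bibitem{HK} O. Hyodo, K. Kato, Semi-stable reduction and crystalline cohomology with logarithmic poles, Ast\'erisque {\bf 223} (1994), 221--268.

\bibitem{Ka} K. Kato, Logarithmic structures of Fontaine-Illusie, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press (1989), 191--224.

\bibitem{Kz} N. Katz, Nilpotent connections and the monodromy theorem, Publ. Math. IH\'ES {\bf 39} (1970), 175--232.

\bibitem{LS} B. Le Stum, Rigid cohomology, Cambridge Tracts in Math. {\bf 172} (2007).

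\bibitem{LT} B. Le Stum, F. Trihan, Log-cristaux et surconvergence, Ann. Inst. Fourier {\bf 51} (2001), 1189--1207.

\bibitem{Sh} A. Shiho, Crystalline fundamental groups II. Log convergent cohomology and rigid cohomology, J. Math. Sci. Univ. Tokyo {\bf 9} (2002), 1--163.

\end{thebibliography}
\end{document}
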